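# Exact thresholds for the limiting laws of the coherence of ultra-high dimensional random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the coherence of an $n\times p$ matrix with i.i.d. entries. For $0<\alpha<2$ and $\beta=\alpha/(4-\alpha)$ we find an explicit constant $\gamma_\alpha$, determined by the exponential moments of order $\alpha$, with the following property. Suitably normalized, $L_n$ has a type I extreme limit if $\limsup(\log p)/n^\beta<\gamma_\alpha$, while even $\sqrt{n/\log p}\,L_n\to2$ fails if $(\log p)/n^\beta\to\gamma>\gamma_\alpha$. For sub-Gaussian entries the extreme limit holds whenever $\log p=o(n)$. In the nonlattice case it persists, with a shift, when $\log p$ is a small multiple of $n$. If $(\log p)/n\to\gamma\in(0,\infty)$, then for every nondegenerate distribution $L_n$ converges to a constant given by an entropy formula. These results answer two questions of Shao and Zhou. We also show that the usual Poisson approximation can fail in the last regime.

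*MSC:* 60F05, 60F10, 62E20. *Keywords:* coherence, sample correlation matrix, extreme distribution, law of large numbers, relative entropy.

## 1. Introduction

This paper takes up two questions that Shao and Zhou (2014) left open about the largest off-diagonal entry of a sample correlation matrix. Let $X_n=(x_{ki})$ be an $n\times p$ matrix whose entries are i.i.d. with a nondegenerate law $\mu$. Write $\mathbf x_1,\dots,\mathbf x_p$ for its columns and $\bar x_i$ for their means. The Pearson coefficients and the *coherence* of $X_n$ are

$$
\rho_{ij}=\frac{\sum_{k}(x_{ki}-\bar x_i)(x_{kj}-\bar x_j)}{\{\sum_{k}(x_{ki}-\bar x_i)^2\sum_{k}(x_{kj}-\bar x_j)^2\}^{1/2}},\qquad L_n=\max_{1\le i<j\le p}|\rho_{ij}|,
$$

with $\rho_{ij}=0$ if one of the two columns is constant.

Jiang (2004) obtained the limiting laws of $L_n$ for $p$ proportional to $n$, and Li, Liu and Rosalsky (2010) found necessary and sufficient conditions in that case. Liu, Lin and Shao (2008) allowed polynomial growth of $p$, and Cai and Jiang (2011) allowed $\log p$ to be a small power of $n$. For spherically distributed columns the density of $\rho_{12}$ is explicit, and Cai and Jiang (2012) used it to treat all growth rates. Later work has dealt with point process limits [Heiny, Mikosch and Yslas (2021)] and with dependent populations [Fan and Jiang (2019), Heiny, Jiang, Pham and Qi (2026)]. For general i.i.d. entries, the widest ranges known to us are those of Shao and Zhou (2014).

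*Let $0<\alpha\le2$ and $\beta=\alpha/(4-\alpha)$. The convergence*

$$
\sqrt{n/\log p}\;L_n\to2\quad\text{in probability}\tag{1.1}
$$

*holds for every $p\to\infty$ with $\log p=o(n^\beta)$ if and only if $\mathbb Ee^{t|x_{11}|^\alpha}<\infty$ for some $t>0$. If in addition $\alpha\le4/3$, then $nL_n^2-4\log p+\log\log p$, corrected for skewness when $\alpha>1$, converges in distribution to a variable $Y$ with*

$$
F_Y(z)=\exp\{-e^{-z/2}/\sqrt{8\pi}\}.\tag{1.2}
$$

The skewness correction needs one more term; see Remark 2.2. This limit law stops at $\log p=o(n^{1/2})$. Shao and Zhou left open the limiting distribution for $4/3<\alpha\le2$, and the limit of $L_n$ itself when $\log p\asymp n$.

We answer both questions. For $\alpha<2$ we also replace the condition $\log p=o(n^\beta)$ by an exact threshold of order $n^\beta$, which is new for every $\alpha$, even for (1.1). When $\log p\asymp n$ we identify the limit of $L_n$ without any moment assumption. It is not always the value suggested by the tail of a single coefficient.

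Section 2 states the results. Theorems 2.1 and 2.2 are proved in Section 3 by truncation, a conjugate measure, a local limit theorem and the Stein–Chen method. Sections 4 and 5 prove Theorems 2.3 and 2.4 by entropy arguments.

## 2. Main results

**Notation.** Throughout, $p=p_n\to\infty$, $\ell=\log p$, and $x,y$ are independent with law $\mu$. We call $\mu$ *sub-Gaussian* if $\mathbb Ee^{tx^2}<\infty$ for some $t>0$, and *nonlattice* if it is not concentrated on an arithmetic progression. "W.h.p." means with probability tending to one.

### 2.1. Limiting distributions

Since $L_n$ is invariant under affine changes of the entries, we assume here that $\mathbb Ex=0$ and $\mathbb Ex^2=1$. When these moments exist, put $\kappa=\mathbb Ex^3$ and $\kappa_4=\mathbb Ex^4-3$.

The normalization of $L_n$ involves a Cramér series for the correlation coefficient. For real $m$ and $r$ let

$$
u=x-m,\qquad v=y-m,\qquad \xi=uv-\tfrac r2(u^2+v^2),
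$$

and consider the equations

$$
\mathbb E[\xi e^{\lambda\xi}]=0,\qquad \mathbb E[ue^{\lambda\xi}]=0.\tag{2.1}
$$

If $x$ has all moments, expanding the exponential turns the left sides into formal power series in $(\lambda,m,r)$, with linear parts $\lambda-r$ and $-m$. Hence (2.1) has a unique formal solution $\lambda(r)=r+O(r^2)$, $m(r)=O(r^2)$. At this solution write

$$
-\log\mathbb Ee^{\lambda\xi}=\sum_{j\ge2}a_jr^j=\frac{r^2}2-\frac{\kappa^2}6r^3+\frac{6+3\kappa^4-\kappa_4^2}{24}r^4+\cdots.\tag{2.2}
$$

Each $a_j$ is a polynomial in the moments of $x$. To obtain the displayed terms one may take $m=0$, which changes (2.2) by $O(r^5)$. The first four cumulants of $\xi$ are then $-r$, $1+(\kappa_4+2)r^2/2$, $\kappa^2-3(\kappa_4+2)r+O(r^2)$ and $(\kappa_4+3)^2-3+O(r)$. For sub-Gaussian $\mu$ all these series converge near zero, by the analytic implicit function theorem.

Fix $0<\alpha\le2$ and set

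$$
\beta=\frac{\alpha}{4-\alpha},\qquad t_\alpha=\sup\{t\ge0:\mathbb Ee^{t|x|^\alpha}<\infty\}.
$$

Suppose $t_\alpha>0$. If $\alpha=2$, let $I(r)$ be the sum of (2.2). If $\alpha<2$, let $I(r)$ be its partial sum of degree $N=\lfloor2/(1-\beta)\rfloor$.

Let $r_*>0$ be a sufficiently small constant depending only on $\mu$ and $\alpha$. In particular, we require that $I(r)$ and $I(-r)$ be strictly increasing on $[0,r_*]$ and lie between $0.49r^2$ and $0.51r^2$ there. Define

$$
w_n(r)=-2\log\frac{e^{-nI(r)}+e^{-nI(-r)}}2-4\ell+\log\ell,\qquad W_n=w_n(\min\{L_n,r_*\}).\tag{2.3}
$$

We begin with $\alpha<2$.

**Theorem 2.1.** *Let $0<\alpha<2$ and*

$$
\gamma_\alpha=\frac{4^\beta\,t_\alpha^{1+\beta}}{(1-\beta)^{1-\beta}(1+\beta)^{1+\beta}}\in[0,\infty].\tag{2.4}
$$

(i) *If $\limsup\ell/n^\beta<\gamma_\alpha$, then $W_n\xrightarrow{d}Y$ and (1.1) holds.*

(ii) *Suppose $\ell/n^\beta\to\gamma$ with $\gamma_\alpha<\gamma<\infty$. Put*

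$$
M=\max_{0\le s\le1}\big\{2\sqrt{1-s}+t_\alpha^{-2/\alpha}\gamma^{1/(2\beta)}s^{2/\alpha}\big\},
$$

*with $M=\infty$ if $t_\alpha=0$. Then $M>2$, and*

$$
\limsup_{n\to\infty}P\big(\sqrt{n/\ell}\,L_n>M'\big)=\begin{cases}1,&M'<M,\\0,&M'>M.\end{cases}
$$

*In particular (1.1) fails, and $W_n$, when defined, is not tight. If moreover $t_\alpha>0$ and $-\log P(|x|>h)\sim t_\alpha h^\alpha$ as $h\to\infty$, then $\sqrt{n/\ell}\,L_n\to M$ in probability.*

For exponentially distributed entries, for instance, the transition occurs at $\log p=9\cdot2^{-8/3}n^{1/3}$. Above the threshold, the two columns in the lower bound each have a large entry in one common row. This is an analogue of the transition for sums of Weibull-like variables found by Nagaev (1969); see also Brosset, Klein, Lagnoux and Petit (2020).

Now let $\alpha=2$. By analyticity we may assume that $I(r)-I(-r)$ either vanishes identically or has no zero in $(0,r_*]$. Let $K$ be the explicit Gaussian integral (3.3) below. Let $\bar K(r)$ be $K(r)$, $K(-r)$ or their average, according as $I(r)$ is less than, greater than or equal to $I(-r)$.

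**Theorem 2.2.** *Let $\mu$ be sub-Gaussian, and take $\alpha=2$ in (2.3).*

(i) *If $\ell=o(n)$, then $W_n\xrightarrow{d}Y$.*

(ii) *Suppose $\mu$ is nonlattice and $\ell/n\to\gamma\in(0,\gamma_0)$, where $\gamma_0=r_*^2/5$. Let $r_\gamma\in(0,r_*)$ solve $\min\{I(r),I(-r)\}=2\gamma$. Then $L_n\to r_\gamma$ in probability and*

$$
W_n\xrightarrow{d}Y+c_\gamma,\qquad c_\gamma=2\log\{2\sqrt\gamma\,\bar K(r_\gamma)/r_\gamma\}.
$$

Thus, for every $0<\alpha\le2$, the moment condition that is necessary for (1.1) on the range $\ell=o(n^\beta)$ is also sufficient for the extreme limit on that range.

**Remark 2.1.** For normal entries $I(r)=-\frac12\log(1-r^2)$ and $K(r)=(1-r^2)^{-1}$. Theorem 2.2 then agrees with Theorems 1 and 2 of Cai and Jiang (2012).

**Remark 2.2.** Let $c_{n,p}=(8\kappa^2/3)n^{-1/2}\ell^{3/2}$. If $\ell=o(n^{3/5})$ in Theorem 2.1(i) or 2.2(i), inverting (2.2) gives

$$
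nL_n^2-4\ell+\log\ell-c_{n,p}-\frac43(\kappa_4^2-\kappa^4-6)\frac{\ell^2}n-2\log\frac{1+e^{-c_{n,p}}}2\xrightarrow{d}Y.
$$

The last term on the left is absent from Theorem 2.2 of Shao and Zhou (2014), whose equation (4.12) gives the two tails of $\rho_{12}$ equal weight. However, $xy$ and $-xy$ have third moments $\kappa^2$ and $-\kappa^2$, so the tails differ. The term is needed when $\kappa\ne0$ and $\ell/n^{1/3}\not\to0$.

### 2.2. The case $\log p\asymp n$

Here $\mu$ is any nondegenerate law. Let $D(\cdot\|\cdot)$ denote relative entropy. For a law $\nu$ on $\mathbb R^2$ with marginals $\nu_1,\nu_2$, put

$$
H(\nu)=D(\nu\|\mu\otimes\mu),\qquad H_i(\nu)=D(\nu_i\|\mu),\quad i=1,2.
$$

All suprema below are over laws $\nu$ whose two variances are positive and finite. Define

$$
R(\gamma)=\sup\{|\operatorname{corr}(\nu)|:H(\nu)\le2\gamma,\ H_1(\nu)\le\gamma,\ H_2(\nu)\le\gamma\}.\tag{2.5}
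$$

**Theorem 2.3.** *If $\ell/n\to\gamma\in(0,\infty)$, then $L_n\to R(\gamma)$ in probability. Moreover, $R(\gamma)=1$ if $\mu$ is not sub-Gaussian or has an atom of mass at least $e^{-\gamma}$.*

**Remark 2.3.** For standardized nonlattice sub-Gaussian laws, Theorems 2.2 and 2.3 give $R(\gamma)=r_\gamma$ for $\gamma<\gamma_0$. Hence

$$
R(\gamma)^2=4\gamma+\tfrac83\kappa^2\gamma^{3/2}+\tfrac43(\kappa_4^2-\kappa^4-6)\gamma^2+O(\gamma^{5/2})\qquad(\gamma\to0).
$$

The limit therefore depends on the distribution, as Shao and Zhou expected.

The constraints in (2.5) reflect that there are about $e^{2\gamma n}$ pairs but only $e^{\gamma n}$ columns, much as in the generalized random energy model of Derrida (1985). It is natural to ask whether the column constraints are redundant and whether the Poisson approximation holds for all $\gamma$. Put

$$
d_n=\sup_{r\ge0}\Big|P(L_n\le r)-\exp\Big\{-\binom p2P(|\rho_{12}|>r)\Big\}\Big|,
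$$

and

$$
\begin{aligned}
R_0(\gamma)&=\sup\{|\operatorname{corr}(\nu)|:H(\nu)\le2\gamma\},\\
R_1(\gamma)&=\sup\{|\operatorname{corr}(\nu)|:H(\nu)\le2\gamma,\ H(\nu)-H_1(\nu)\le\gamma\}.
\end{aligned}
$$

**Theorem 2.4.** *Suppose $\ell/n\to\gamma\in(0,\infty)$.*

(i) *If $R(\gamma)<R_0(\gamma)$, then $d_n\to1$.*

(ii) *If $R_1(\gamma)<R_0(\gamma)$, $\mu$ is sub-Gaussian and all its atoms have mass less than $e^{-2\gamma}$, then $d_n\to0$.*

(iii) *Case (i) occurs for Bernoulli$(q)$ entries with $q$ small and $\gamma=3q/4$. It also occurs for some laws with a bounded density and compact support.*

For a maximizer $\nu$ of $R_0(\gamma)$ with $H(\nu)=2\gamma$, the condition in (i) forces $\max_iH_i(\nu)>\gamma$, and the one in (ii) forces $\max_iH_i(\nu)<\gamma$. If $\mu$ has no atoms, then $\bar F_n(r)=P(|\rho_{12}|>r)$ is continuous for $n\ge3$. In that case (ii) says that $-\log\{\binom p2\bar F_n(L_n)\}$ has the standard Gumbel limit.

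**Remark 2.4.** We do not settle the boundary case $\gamma=\gamma_\alpha$ or the fluctuations in Theorem 2.1(ii). When $\ell\asymp n$, an explicit normalization is obtained only under the assumptions of Theorem 2.2(ii).

## 3. Proofs of Theorems 2.1 and 2.2

The letters $c,C$ denote positive constants that may change from line to line. Inequalities are asserted for all large $n$.

### 3.1. Technical lemmas

**Lemma 3.1.** *Let $A\subset\mathbb R^n\times\mathbb R^n$ be symmetric, $A_{ij}=\{(\mathbf x_i,\mathbf x_j)\in A\}$ and $\Lambda=\binom p2P(A_{12})>0$. Then*

$$
|P(\text{no }A_{ij}\text{ occurs})-e^{-\Lambda}|\le4p\,P(A_{13}\mid A_{12}).
$$

*Proof.* Each $A_{ij}$ is independent of the family of events indexed by pairs disjoint from $\{i,j\}$. Theorem 1 of Arratia, Goldstein and Gordon (1989) therefore bounds the left side by $\min(1,\Lambda^{-1})(\Sigma_1+\Sigma_2)$. Here $\Sigma_1$ sums $P(A_{ij})P(A_{kl})$ over intersecting pairs, and $\Sigma_2$ sums $P(A_{ij}A_{kl})$ over distinct intersecting pairs. We have $\Sigma_1\le2p\Lambda P(A_{12})$ and $\Sigma_2\le2p\Lambda P(A_{13}\mid A_{12})$. Conditioning on $\mathbf x_1$ and using Jensen's inequality gives $P(A_{12})\le P(A_{13}\mid A_{12})$. ∎

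The next lemma is a form of the mutual covering lemma of El Gamal and van der Meulen (1981).

**Lemma 3.2.** *Let $Q$ be a law on $\mathbb R^n\times\mathbb R^n$ with density $f$ with respect to $\mu^{\otimes2n}$, and let $f_1,f_2$ be its marginal densities. Suppose that $Q(T_n)\to1$ and that, for a fixed $\varepsilon>0$, we have $f\le p^{2-\varepsilon}$ and $f_1,f_2\le p^{1-\varepsilon}$ on $T_n$. Then w.h.p. $(\mathbf x_i,\mathbf x_j)\in T_n$ for some $i<j$.*

*Proof.* Let $k=\lfloor p/2\rfloor$ and $S=\sum_{i\le k<j\le2k}(f1_{T_n})(\mathbf x_i,\mathbf x_j)$. Then $\mathbb ES=k^2Q(T_n)$. A summand has second moment at most $p^{2-\varepsilon}$. Its conditional mean given either column is at most $p^{1-\varepsilon}$ and has expectation at most one. Hence

$$
\operatorname{Var}S\le k^2p^{2-\varepsilon}+2k^3p^{1-\varepsilon}=o(k^4),
$$

and Chebyshev's inequality gives $S>0$ w.h.p. ∎

Assume now that $t_\alpha>0$, and fix $t_0\in(0,1]$ with $\mathbb Ee^{2t_0|x|^\alpha}<\infty$. If $\alpha=2$, let $\mu_n=\mu$ and $b_n=t_0$. If $\alpha<2$, fix $\delta>0$, put

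$$
\tau=\delta n^{1/(4-\alpha)},\qquad b_n=t_0\tau^{\alpha-2}=t_0\delta^{\alpha-2}n^{(\beta-1)/2},
$$

and let $\mu_n$ be $\mu$ conditioned on $[-\tau,\tau]$. We write $P_n,\mathbb E_n$ when the entries have law $\mu_n$. In both cases $b_n\le1$, and $b_nx^2\le t_0|x|^\alpha$ on the support of $\mu_n$. Hence, for every $k$,

$$
\mathbb E_n[(1+|x|^k)e^{b_nx^2}]\le C_k,\qquad \mathbb E_nx^k=\mathbb Ex^k+o(1/n).\tag{3.1}
$$

The constants $C_k$, and those derived from them, do not depend on $\delta$.

For sub-Gaussian $\mu$ and small $r$, let $Q_r$ be the law with density proportional to $e^{\lambda(r)\xi}$ with respect to $\mu\otimes\mu$, where $m=m(r)$. For any $\mu$, let $Q_0=\mu\otimes\mu$. Under $Q_r$, let $\sigma_r^2=\mathbb Eu^2$ and $\varsigma_r^2=\operatorname{Var}\xi$. Let $\Gamma_r$ be a centered Gaussian vector whose covariance is that of the residual of $(u,v,u^2,v^2)$ after linear regression on $\xi$ under $Q_r$. Define, for $g\in\mathbb R^4$,

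$$
\Delta_r(g)=g_1g_2-\frac r2(g_1^2+g_2^2)-\frac r{8\sigma_r^2}(g_3-g_4)^2,\tag{3.2}
$$

and

$$
K(r)=\frac r{\lambda(r)\varsigma_r}\,\mathbb E\exp\{-\lambda(r)\Delta_r(\Gamma_r)\},\qquad K(0)=1.\tag{3.3}
$$

For small $r$ this is finite and positive. The main estimate is the following; its proof is given in Section 3.4.

**Proposition 3.1.** *There is $c_*\in(0,1)$, independent of $\delta$, with the following property. Suppose $r=r_n\to r_0$, $|r|\le c_*b_n$ and $nr^2\to\infty$. If $r_0\ne0$, suppose also that $\mu$ is nonlattice. Then*

$$
P_n(\rho_{12}/r>1)\sim\frac{K(r_0)}{\sqrt{2\pi n}\,|r|}\,e^{-nI(r)}.
$$

This covers both tails, according to the sign of $r$. For fixed $r$, expansions of this kind are classical under regularity conditions; see Iltis (1995) and Barbe and Broniatowski (2004). Truong and Zani (2019) treat normal and spherical samples. We also need $r\to0$, degenerate laws of $(x,x^2)$, and truncated entries.

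If $\alpha=2$, we take $r_*\le c_*t_0$. If $\alpha<2$ and $\ell=O(n^\beta)$, we take $\delta$ so small that

$$
c_*b_n\ge10\sqrt{\ell/n}.\tag{3.4}
$$

### 3.2. Proof of Theorem 2.2

We work under $P_n$, so that the argument also covers the truncated matrix when $\alpha<2$ and $\ell=O(n^\beta)$. Put $c_\gamma=0$ when $\ell=o(n)$.

Fix $z\in\mathbb R$. The function $w_n$ is increasing, with $w_n(0)\to-\infty$ and $w_n(r_*)\to\infty$. So there is a unique $r=r_n\in(0,r_*)$ with $w_n(r)=z$, and $\{W_n\le z\}=\{L_n\le r\}$. By (2.3),

$$
2n\min\{I(r),I(-r)\}=4\ell-\log\ell+O(1).
$$

Thus $r\sim2\sqrt{\ell/n}$ if $\ell=o(n)$, and $r\to r_\gamma$ in case (ii). In all cases $r\le c_*b_n$ and $nr^2\ge3.9\ell$.

Let $A_{ij}=\{|\rho_{ij}|>r\}$. We apply Proposition 3.1 to $r$ and $-r$, and use

$$
e^{-nI(r)}+e^{-nI(-r)}=2p^{-2}\sqrt\ell\,e^{-z/2}.
$$

This gives

$$
\binom p2P_n(A_{12})\to\frac{e^{-(z-c_\gamma)/2}}{\sqrt{8\pi}}.\tag{3.5}
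$$

It remains to bound $P_n(A_{12}A_{13})$. Let $X$ be either $x_{11}$ or $x_{11}(\pm x_{12}\pm x_{13})$. By (3.1) and Taylor's formula, $\mathbb E_ne^{\pm rX}\le e^{1.1r^2}$ if $r_*$ is small. Chernoff's inequality then gives

$$
P_n(|\bar x_1|>0.1\sqrt r)\le2e^{-0.1nr^{3/2}+1.1nr^2}\le2e^{-nr^2}.
$$

Similarly, the lower tail bound for nonnegative summands gives

$$
P_n\Big(\sum_kx_{k1}^2<0.99n\Big)\le e^{-cn}\le e^{-nr^2}.
$$

Suppose none of these exceptional events occurs in columns $1,2,3$. Then their sample variances are at least $0.98$, so $A_{1j}$ implies $|\sum_kx_{k1}x_{kj}|\ge0.97nr$ for $j=2,3$. On $A_{12}A_{13}$, one of the four sums $\sum_kx_{k1}(\pm x_{k2}\pm x_{k3})$ is then at least $1.94nr$. Therefore

$$
P_n(A_{12}A_{13})\le4e^{-(1.94-1.1)nr^2}+9e^{-nr^2}=o(p^{-3}).
$$

Lemma 3.1 and (3.5) now yield

$$
P_n(L_n\le r_n)\to F_Y(z-c_\gamma).\tag{3.6}
$$

For $\alpha=2$ we have $P_n=P$, and Theorem 2.2 follows. ∎

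### 3.3. Proof of Theorem 2.1

Passing to subsequences, we may assume in both parts that $\ell/n^\beta\to\gamma<\infty$. For $t>0$ put $A_t=t^{-2/\alpha}\gamma^{1/(2\beta)}$. Since $2/\alpha-1/2=1/(2\beta)$,

$$
(\ell/t)^{2/\alpha}/\sqrt{n\ell}\to A_t.\tag{3.7}
$$

Differentiation in the variable $\sqrt{1-s}$ shows that

$$
A_*:=\min_{0<s\le1}\frac{2-2\sqrt{1-s}}{s^{2/\alpha}}=\frac{2(1-\beta)}{(1-\beta^2)^{2/\alpha}},
$$

the minimum being attained at $s=1-\beta^2$. Since $A_t^{2\beta}=\gamma/t^{1+\beta}$, definition (2.4) reads $\gamma_\alpha=A_*^{2\beta}t_\alpha^{1+\beta}$. Hence $M>2$ if $\gamma>\gamma_\alpha$. If $\gamma<\gamma_\alpha$, then $A_t<A_*$ for some $t<t_\alpha$.

We first bound all coefficients in terms of the large entries. For a pair $i<j$, let $\chi_k$ be the indicator of $\max(|x_{ki}|,|x_{kj}|)\le\tau$, and set

$$
S_{ij}=\sum_k\chi_kx_{ki}x_{kj},\qquad B_{ij}=\sum_k(1-\chi_k)(|x_{ki}|^\alpha+|x_{kj}|^\alpha).
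$$

**Lemma 3.3.** *Let $\gamma>0$, $0<t<t_\alpha$, $0<\varepsilon<1$ and $s_{ij}=tB_{ij}/(2\ell)$. W.h.p., for all $i<j$, we have $s_{ij}\le1+\varepsilon$ and*

$$
\sqrt{n/\ell}\,|\rho_{ij}|\le2\sqrt{1+\varepsilon-s_{ij}}+A_ts_{ij}^{2/\alpha}+\varepsilon.
$$

*Proof.* Let $|\theta|\le3\sqrt{\ell/n}$. By (3.1) and (3.4),

$$
\mathbb E_ne^{\theta xy}\le\exp\{\theta^2/2+C|\theta|^3+o(1/n)\}.
$$

Since $t<t_\alpha$, we also have $\mathbb E[e^{t|x|^\alpha};|x|>\tau]=o(1/n)$. Multiplying over rows,

$$
\mathbb Ee^{\theta S_{12}+tB_{12}}\le\exp\{n\theta^2/2+o(\ell)\}.
$$

Taking $\theta=\pm a\sqrt{\ell/n}$, we get for fixed $a\in[0,3]$ and $s\ge0$

$$
P\big(|S_{12}|\ge a\sqrt{n\ell},\ s_{12}\ge s\big)\le p^{-2(a^2/4+s)+o(1)}.
$$

The set $\{(a,s)\in[0,\infty)^2:a^2/4+s>1+\varepsilon\}$ is covered by finitely many quadrants with corners on the curve $a^2/4+s=1+\varepsilon/2$. By a union bound, w.h.p.

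$$
S_{ij}^2/(4n\ell)+s_{ij}\le1+\varepsilon\qquad\text{for all }i<j.
$$

For the remaining rows, $|ab|^{\alpha/2}\le(|a|^\alpha+|b|^\alpha)/2$ and $2/\alpha>1$ give

$$
\sum_k(1-\chi_k)|x_{ki}x_{kj}|\le(B_{ij}/2)^{2/\alpha}=(s_{ij}\ell/t)^{2/\alpha}.
$$

By (3.7), this is $(A_ts_{ij}^{2/\alpha}+o(1))\sqrt{n\ell}$, uniformly over pairs.

It remains to control the means and variances. Chernoff's inequality at $\theta=\pm2\sqrt{\ell/n}$ shows that w.h.p.

$$
\Big|\sum_kx_{ki}1\{|x_{ki}|\le\tau\}\Big|\le2\sqrt{n\ell}\qquad\text{for all }i.
$$

The other entries of column $i$ contribute at most $\sum_kx_{ki}^21\{|x_{ki}|>\tau\}\le B_{ij}^{2/\alpha}=O(\sqrt{n\ell})$. So w.h.p. $\max_i\bar x_i^2=O(\ell/n)$, which is $o(\sqrt{\ell/n})$. Finally, $P(\sum_kx_{k1}^2<(1-\eta)n)\le e^{-c_\eta n}$ for each $\eta>0$. Hence w.h.p. all sample variances are at least $1-o(1)$, and the lemma follows. ∎

*Proof of (i).* Call a column *bad* if it has an entry outside $[-\tau,\tau]$. This has probability $\pi_n\le Cn\exp(-t_0\delta^\alpha n^\beta)\to0$.

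Replace every bad column by an independent column with law $\mu_n^{\otimes n}$. The new matrix has law $P_n$ and is independent of the set of replaced indices. Let $r_n$ be as in Section 3.2. By (3.5), the probability that some pair containing a replaced column has $|\rho_{ij}|>r_n$ in the new matrix is $O(\pi_n)$. In view of (3.6), it suffices to show that w.h.p. no pair containing a bad column has $|\rho_{ij}|>r_n$ in the original matrix.

If $\gamma=0$, then $p\pi_n\to0$, so w.h.p. there are no bad columns. If $\gamma>0$, choose $t<t_\alpha$ with $A_t<A_*$. A pair containing a bad column has $s_{ij}\ge t\tau^\alpha/(2\ell)\ge s_0$ for a constant $s_0\in(0,1)$. On $[s_0,1]$ we have $2\sqrt{1-s}+A_ts^{2/\alpha}<2$. By compactness and Lemma 3.3 with $\varepsilon$ small, there is $\eta>0$ such that w.h.p. all these pairs satisfy $|\rho_{ij}|\le(2-\eta)\sqrt{\ell/n}<r_n$.

Thus $W_n\xrightarrow{d}Y$. Since $r_n\sim2\sqrt{\ell/n}$ for each $z$, (1.1) follows as well.

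*Proof of (ii).* The assertion for $M'>M$ follows from Lemma 3.3 on letting $t\uparrow t_\alpha$ and $\varepsilon\downarrow0$.

For the lower bound, fix $t>t_\alpha$, $s\in(0,1)$ and $0<a<2\sqrt{1-s}$. There are arbitrarily large $h$ such that one of the intervals $J=\pm[h,2h]$ has

$$
\mu(J)\ge e^{-th^\alpha}.\tag{3.8}
$$

Otherwise, summing over dyadic intervals would give $P(|x|\ge h)=O(e^{-th^\alpha})$, and so $t_\alpha\ge t$. Along a subsequence of $n$ we may therefore choose $h=h_n$ satisfying (3.8) and $th^\alpha\sim s\ell$. Under the additional tail assumption in (ii), every large $h$ satisfies (3.8), and no subsequence is needed.

Given $\varepsilon\in(0,1)$, a standardized truncation of $x$ provides a bounded function $\phi$ with $\mathbb E\phi(x)=0$, $\mathbb E\phi(x)^2=1$ and $\mathbb Ex\phi(x)\ge1-\varepsilon$. Let $\theta=a\sqrt{\ell/n}$, and let $\nu$ have density $1+\theta\phi(x)\phi(y)$ with respect to $\mu\otimes\mu$. Both marginals of $\nu$ equal $\mu$.

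Write $\mu_J$ for $\mu$ conditioned on $J$. Let $Q$ be the law of two columns with independent rows, the first row having law $\mu_J\otimes\mu_J$ and the others law $\nu$. In the notation of Lemma 3.2, $f_1,f_2\le p^{s+o(1)}$. Under $\nu$, the variable $\log(1+\theta\phi(x)\phi(y))$ has mean $\theta^2/2+O(\theta^3)$ and variance $O(\theta^2)$. Hence, with $Q$-probability tending to one,

$$
f\le p^{2s+a^2/2+o(1)},\qquad\text{where }2s+a^2/2<2.
$$

By (3.7), $h^2\sim A_ts^{2/\alpha}\sqrt{n\ell}=o(n)$. So under $Q$ the column means are $O_P(n^{-1/2})$ and the sample variances tend to one. Moreover,

$$
\sum_kx_{k1}x_{k2}\ge h^2+(n-1)\theta(1-\varepsilon)^2-O_P(\sqrt n).
$$

Lemma 3.2 now shows that, along the subsequence, w.h.p.

$$
\sqrt{n/\ell}\,L_n\ge A_ts^{2/\alpha}+a(1-\varepsilon)^2-\varepsilon.
$$

The right side can be made larger than any given $M'<M$. This proves the statements about $L_n$. Finally, $L_n\ge(2+\eta)\sqrt{\ell/n}$ implies $W_n\ge c\ell$, so $W_n$ is not tight. ∎

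### 3.4. Proof of Proposition 3.1

The conjugate measure below refines the one used by Shao and Zhou (2014). We use an exact identity and a local limit theorem in place of their randomized concentration inequality. The constants $c,C$ do not depend on $c_*$, which is decreased finitely many times.

**Step 1: the conjugate measure.** If $\alpha=2$, let $\lambda=\lambda(r)$ and $m=m(r)$. If $\alpha<2$, use instead the partial sums of these series of degree $N$. For $c_*$ small,

$$
\tfrac12\le\lambda/r\le2,\qquad |m|\le|r|,\qquad|\lambda\xi|\le1+b_n(x^2+y^2)/2.
$$

Let $e^\psi=\mathbb E_ne^{\lambda\xi}$. Under $Q$, let the rows of the first two columns be i.i.d. with density $e^{\lambda\xi-\psi}$ with respect to $\mu_n\otimes\mu_n$. Then

$$
\psi=-I(r)+o(1/n),\qquad\mathbb E_Q\xi=o(1/n),\qquad\mathbb E_Qu=\mathbb E_Qv=o(1/n).\tag{3.9}
$$

For $\alpha=2$ these hold without error terms. For $\alpha<2$, (3.1) and Taylor's formula give, for $F\in\{1,\xi,u\}$,

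$$
\mathbb E_n[Fe^{\lambda\xi}]=\sum_{j\le N}\frac{\lambda^j}{j!}\mathbb E[F\xi^j]+O(|r|^{N+1})+o(1/n).
$$

Now (3.9) follows from the formal identities (2.1) and (2.2), because $r=O(n^{(\beta-1)/2})$ and $N+1>2/(1-\beta)$.

By (3.1), $\mathbb E_Q[(1+|x|^k+|y|^k)e^{b_n(x^2+y^2)/2}]\le C_k$ for every $k$. Each joint moment of $(x,y)$ under $Q$ is within $O(|r|)$ of its value under $\mu\otimes\mu$, and converges to its value under $Q_{r_0}$. In particular, $\sigma^2=\mathbb E_Qu^2$ and $\varsigma^2=\operatorname{Var}_Q\xi$ lie in $[1/2,2]$.

Put $V=(u,v,u^2-\sigma^2,v^2-\sigma^2)$, and let $\xi_k,V_k$ be the values of $\xi,V$ in row $k$. Define

$$
U=\lambda\sum_k\xi_k,\qquad G=n^{-1/2}\sum_kV_k,\qquad\omega=\sqrt n\,|\lambda|\varsigma.
$$

Then $\omega\to\infty$ and $\omega\le C\sqrt n$. Under both $Q$ and $P_n$, each centered coordinate of $V$ has moment generating function at most $e^{C\theta^2}$ for $|\theta|\le cb_n$. So under either law, for $j\le n$ and $a>0$,

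$$
\Pr\Big(\Big|\sum_{k\le j}(V_k-\mathbb EV_k)\Big|\ge a\sqrt n\Big)\le C\exp\{-c\min(a^2,b_na\sqrt n)\}.\tag{3.10}
$$

**Step 2: an identity.** Let $\mathcal G=\{|G|\le\sqrt n/10\}$. Since $|\mathbb E_nV|\le C|r|\le1/20$, (3.10) gives

$$
P_n(\mathcal G^c)\le Ce^{-cnb_n}\le Ce^{-2nr^2}.
$$

As $I(r)\le r^2$, this is negligible compared with the claimed asymptotic value.

The two sample variances are

$$
s_1^2=\sigma^2+G_3/\sqrt n-G_1^2/n,\qquad s_2^2=\sigma^2+G_4/\sqrt n-G_2^2/n,
$$

and they lie in $[1/3,3]$ on $\mathcal G$. From $2s_1s_2=s_1^2+s_2^2-(s_1-s_2)^2$ we obtain

$$
n(\rho_{12}-r)s_1s_2=\sum_k\xi_k-\Delta,\qquad\Delta=G_1G_2-\frac r2(G_1^2+G_2^2)-\frac{nr}2(s_1-s_2)^2.
$$

On $\mathcal G$ we have $|\Delta|\le C|G|^2$. Also $\Delta-\Delta_{r_0}(G)\to0$ uniformly for $G$ in bounded sets. Since $\lambda$ and $r$ have the same sign,

$$
P_n(\rho_{12}/r>1,\ \mathcal G)=e^{n\psi}\,\mathbb E_Q[e^{-U};\ U>\lambda\Delta,\ \mathcal G].\tag{3.11}
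$$

**Step 3: a local limit theorem.** We claim that the measures $\mathcal M_n=\sqrt{2\pi}\,\omega\,Q((U,G)\in\cdot)$ converge vaguely to the product of Lebesgue measure and the law of $\Gamma_{r_0}$. We use the Fourier method of Stone (1965), in the form given by Breiman (1968, Chapter 10).

The function $k_0(z)=(2-\cos z-\cos\sqrt2z)/z^2$ is strictly positive and integrable. It can be written as $\int\hat k_0(s)e^{isz}ds$, with $\hat k_0$ continuous and compactly supported. For fixed $a\in\mathbb R$ and $\zeta\in\mathbb R^4$,

$$
\int e^{iaz+i\zeta\cdot g}k_0(z)\,\mathcal M_n(dz,dg)=\sqrt{2\pi}\int\hat k_0(s/\omega-a)\,\mathbb E_Qe^{isU/\omega+i\zeta\cdot G}\,ds.\tag{3.12}
$$

By (3.9) and Lyapunov's theorem, the integrand converges pointwise.

To dominate it, put $\theta=s\lambda/\omega$ and $\varphi=\mathbb E_Q\exp(i\theta\xi+i\zeta\cdot V/\sqrt n)$. The expectation in (3.12) is $\varphi^n$, and $|\theta|\le C_a|\lambda|$ on the range of integration. For $|\theta|$ below a small constant $c_0$, the bounded third moments give

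$$
|\varphi|^2\le1-c\theta^2+C_\zeta/n,\qquad\text{so that}\qquad|\varphi|^n\le C_\zeta e^{-cs^2}.
$$

If $r_0=0$, this covers the whole range.

If $r_0\ne0$, then $\xi$ is nonlattice under $Q_{r_0}$. Indeed, for any points $x,x',y,y'$ in the support of $\mu$,

$$
\xi(x,y)-\xi(x',y)-\xi(x,y')+\xi(x',y')=(x-x')(y-y'),
$$

so a lattice law for $\xi$ would force a lattice law for $x$. Moreover, $\varphi$ converges to the characteristic function of $\xi$ under $Q_{r_0}$, uniformly for bounded $\theta$. Hence $|\varphi|\le1-c'$ for $c_0\le|\theta|\le C_a|\lambda|$. Since $s^2=O(n)$ there, we again have $|\varphi|^n\le e^{-c''s^2}$.

By dominated convergence and a Gaussian integration in $s$, (3.12) tends to

$$
2\pi\hat k_0(-a)\,\mathbb Ee^{i\zeta\cdot\Gamma_{r_0}}=\int e^{iaz}k_0(z)\,dz\cdot\mathbb Ee^{i\zeta\cdot\Gamma_{r_0}}.
$$

Lévy's continuity theorem for the finite measures $k_0\mathcal M_n$ proves the claim.

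**Step 4: uniform integrability.** For real $j$ and integers $k\ge0$,

$$
\omega\,Q(j\le U\le j+1,\ |G|\ge k)\le Ce^{-cm_k},\qquad m_k=\min(k^2,b_nk\sqrt n).\tag{3.13}
$$

To see this, split the rows into two halves. If $|G|\ge k$, the centered contribution of one half to $G$ has norm at least $k/3$, and (3.10) applies to it. The other half is independent of the first. By the Berry–Esseen theorem, its contribution to $U$ falls in any given unit interval with probability at most $C/\omega+C/\sqrt n\le C/\omega$.

Since $b_n\sqrt n\to\infty$, we have $m_k\ge\max(b_nk^2,k)$ for $1\le k\le\sqrt n$. On $\mathcal G\cap\{k\le|G|<k+1\}$ with $k\ge1$,

$$
|\lambda\Delta|\le C|r|k^2\le Cc_*m_k.
$$

Sum (3.13) over unit intervals in $U>-Cc_*m_k$. If $c_*$ is small, this shell contributes at most $Ce^{-ck/2}$ to $\omega\,\mathbb E_Q[e^{-U};U>\lambda\Delta,\mathcal G]$. Likewise, the region $U>j$ contributes at most $Ce^{-j}$.

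We may therefore restrict $(U,G)$ to a bounded set and apply Step 3. The boundary $\{z=\lambda(r_0)\Delta_{r_0}(g)\}$ is null for the limit measure, so

$$
\sqrt{2\pi}\,\omega\,\mathbb E_Q[e^{-U};\ U>\lambda\Delta,\ \mathcal G]\to\mathbb E\exp\{-\lambda(r_0)\Delta_{r_0}(\Gamma_{r_0})\}.
$$

Together with (3.9), (3.11) and (3.3), this proves the proposition. ∎

## 4. Proof of Theorem 2.3

Call $\nu$ *admissible* if it satisfies the constraints in (2.5). We use repeatedly that $H$, $H_1$, $H_2$ and $H-H_1=D(\nu\|\nu_1\otimes\mu)$ are convex in $\nu$.

### 4.1. The lower bound

Let $\nu$ be admissible, and let $J$ be a bounded interval with $\mu(J)>e^{-\gamma/2}$. Mixing $\nu$ with a small proportion of $\mu_J\otimes\mu_J$ makes all three constraints strict and changes the correlation arbitrarily little.

For the modified $\nu$, take $Q=\nu^{\otimes n}$. By the law of large numbers, in $Q$-probability,

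$$
n^{-1}\log f\to H(\nu),\qquad n^{-1}\log f_i\to H_i(\nu),\qquad\rho_{12}\to\operatorname{corr}(\nu).\tag{4.1}
$$

Lemma 3.2 gives $L_n\ge R(\gamma)-\varepsilon$ w.h.p., for every $\varepsilon>0$.

### 4.2. The cases in which $R(\gamma)=1$

Suppose $\mu$ is not sub-Gaussian, and let $\varepsilon>0$. There are arbitrarily large $h$ for which one of the intervals $J'=\pm[h,h+1]$ has $\mu(J')\ge e^{-\varepsilon h^2}$. With $J$ as above, let

$$
\nu=(1-\eta)\,\mu_J\otimes\mu_J+\eta\,\mu_{J'}\otimes\mu_{J'},\qquad\eta=\gamma/(2\varepsilon h^2).
$$

By convexity $\nu$ is admissible. As $h\to\infty$, its correlation tends to $\gamma/(\gamma+2\varepsilon\operatorname{Var}\mu_J)$. Letting $\varepsilon\to0$ gives $R(\gamma)=1$.

Suppose next that $\mu(\{a\})\ge e^{-\gamma}$. Let $J'$ be a short interval around another point of the support, and let

$$
\nu=(1-\eta)\,\delta_{(a,a)}+\eta\,\mu_{J'}\otimes\mu_{J'},\qquad0<\eta\le\mu(J')^2.
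$$

The two components have disjoint supports, and direct calculation shows that $\nu$ is admissible. As $\eta\to0$, its correlation tends to

$$
\Big(\int(x-a)\,d\mu_{J'}\Big)^2\Big/\int(x-a)^2\,d\mu_{J'}.
$$

This tends to one as $J'$ shrinks.

In both cases the theorem follows from Section 4.1, because $L_n\le1$.

### 4.3. The upper bound

Call a column *$C$-regular* if its mean square is at most $C$ and its sample variance is at least $1/C$.

**Lemma 4.1.** *Suppose $\mu$ is sub-Gaussian and all its atoms have mass less than $e^{-\gamma'}$. Then there are $C$ and $\gamma''>\gamma'$ such that $\mathbf x_1$ is $C$-regular with probability $1-O(e^{-\gamma''n})$.*

*Proof.* The mean square is controlled by Chernoff's inequality. If the sample variance is less than $\eta^3$, then $k=\lceil(1-\eta)n\rceil$ of the entries lie within $\eta$ of the sample mean, and hence within $2\eta$ of the first of them. This has probability at most $\binom nkq_\eta^{k-1}$, where $q_\eta=\sup_a\mu([a-2\eta,a+2\eta])$. As $\eta\downarrow0$, $q_\eta$ decreases to the largest mass of an atom, or to zero if there is none. It suffices to take $\eta$ small. ∎

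The next lemma is standard. Its use for conditioned laws goes back to Csiszár (1984), and our application to a selected pair is in the spirit of Russo and Zou (2016).

**Lemma 4.2.** *Let $Q$ be a law of two columns, with marginals $Q_1,Q_2$ and $D(Q\|\mu^{\otimes2n})<\infty$. Let $\nu$ be the average of the laws of its $n$ rows. Then*

$$
nH(\nu)\le D(Q\|\mu^{\otimes2n}),\qquad nH_i(\nu)\le D(Q_i\|\mu^{\otimes n}),
$$

*and*

$$
n\{H(\nu)-H_1(\nu)\}\le D(Q\|Q_1\otimes\mu^{\otimes n}).
$$

*Proof.* Relative entropy with respect to a product measure is at least the sum of the relative entropies of the coordinates. With convexity, this gives the first two bounds. For the third, apply the same fact to the law of $\mathbf x_2$ given $\mathbf x_1$. By convexity, the $k$th term does not increase when conditioning on $\mathbf x_1$ is replaced by conditioning on $x_{k1}$. Convexity of $H-H_1$ completes the proof. ∎

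Let $Z(x,y)=(x,y,x^2,y^2,xy)$ and $\bar Z_{ij}=n^{-1}\sum_kZ(x_{ki},x_{kj})$. Then $\rho_{ij}=\varrho(\bar Z_{ij})$ and $\operatorname{corr}(\nu)=\varrho(\int Z\,d\nu)$, where $\varrho$ is continuous on the open set on which both variances are positive.

For pairs of $C$-regular columns, $\bar Z_{ij}$ lies in a fixed compact subset of this open set. Given $\varepsilon>0$, cover that compact set by finitely many closed balls, contained in the open set, on each of which $\varrho$ varies by less than $\varepsilon$. We call these balls *cells*.

By Section 4.2, we may assume that Lemma 4.1 applies with $\gamma'=\gamma$. Then w.h.p. all $p$ columns are $C$-regular. Suppose that $P(L_n>R(\gamma)+2\varepsilon)$ does not tend to zero. Then there is a cell $\mathcal C$, on which $|\varrho|>R(\gamma)+\varepsilon$, such that along a subsequence the event

$$
\mathcal E=\{\bar Z_{ij}\in\mathcal C\text{ for some }i<j\}
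$$

has probability at least $c>0$.

Let $Q$ be the conditional law, given $\mathcal E$, of the first such pair of columns in lexicographic order. A union bound gives

$$
Q\le c^{-1}p^2\mu^{\otimes2n},\qquad Q_i\le c^{-1}p\,\mu^{\otimes n}.
$$

By Lemma 4.2, the averaged row law $\nu$ satisfies $H(\nu)\le2\gamma+o(1)$ and $H_i(\nu)\le\gamma+o(1)$. Since $\mathcal C$ is convex, $\int Z\,d\nu\in\mathcal C$.

Mixing $\nu$ with a suitable proportion $o(1)$ of $\mu\otimes\mu$ makes it admissible. Because $\mathcal C$ is compact, this changes the correlation by $o(1)$. We obtain an admissible law with $|\operatorname{corr}|>R(\gamma)$, which is a contradiction. ∎

## 5. Proof of Theorem 2.4

We first note that

$$
p^2P(|\rho_{12}|>r)\to\infty\qquad\text{for every fixed }r<R_0(\gamma).\tag{5.1}
$$

Indeed, as in Section 4.1, there is $\nu$ with $H(\nu)<2\gamma$ and $|\operatorname{corr}(\nu)|>r$. By (4.1), for some $\varepsilon>0$ the event $\{|\rho_{12}|>r,\ f\le p^{2-\varepsilon}\}$ has $\nu^{\otimes n}$-probability tending to one. Its $P$-probability is therefore at least $p^{\varepsilon-2}/2$.

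*Proof of (i).* Take $R(\gamma)<r<R_0(\gamma)$. Then $P(L_n\le r)\to1$ by Theorem 2.3, while the exponential in the definition of $d_n$ tends to zero by (5.1).

*Proof of (ii).* Fix $r_1$ with $R_1(\gamma)<r_1<R_0(\gamma)$, and let $r=r_n\ge r_1$ be any sequence. Put

$$
g(\mathbf x_1)=P(|\rho_{12}|>r\mid\mathbf x_1),\qquad\mathcal B=\{|\rho_{12}|>r,\ g(\mathbf x_1)>1/(np)\}.
$$

We claim that $p^2P(\mathcal B)\to0$. Suppose instead that $P(\mathcal B)\ge cp^{-2}$ along a subsequence, and let $Q'$ be the law of $(\mathbf x_1,\mathbf x_2)$ given $\mathcal B$.

By Lemma 4.1 with $\gamma'=2\gamma$, both columns are $C$-regular with $Q'$-probability tending to one. Form the cells with $\varepsilon<r_1-R_1(\gamma)$. Along a further subsequence, some cell $\mathcal C$ has $Q'(\bar Z_{12}\in\mathcal C)\ge c'>0$. On this cell $|\varrho|>r_1-\varepsilon$.

Let $Q$ be $Q'$ conditioned on $\bar Z_{12}\in\mathcal C$. The density of $Q'$ with respect to $Q'_1\otimes\mu^{\otimes n}$ is $1_{\mathcal B}/g(\mathbf x_1)\le np$. Hence

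$$
D(Q\|\mu^{\otimes2n})\le2\ell+O(1),\qquad D(Q\|Q_1\otimes\mu^{\otimes n})\le D(Q\|Q'_1\otimes\mu^{\otimes n})\le\log(np/c').
$$

Lemma 4.2 and the mixing argument of Section 4.3 now give $R_1(\gamma)\ge r_1-\varepsilon$. This is a contradiction, and the claim follows.

Apply Lemma 3.1 to the events

$$
A_{ij}=\{|\rho_{ij}|>r,\ g(\mathbf x_i)\le1/(np),\ g(\mathbf x_j)\le1/(np)\}.
$$

Since $P(A_{13}\mid A_{12})\le1/(np)$, the error is at most $4/n$; it is zero if $P(A_{12})=0$. Removing the restrictions on $g$ changes both the probability and its Poisson approximation by at most $p^2P(\mathcal B)$. Thus the difference in the definition of $d_n$ tends to zero uniformly in $r\ge r_1$.

For $r<r_1$, both terms of that difference are at most their values at $r_1$. These tend to zero by (5.1) and the case just proved.

*Proof of (iii).* Let $\mu$ be Bernoulli$(q)$, $\gamma=3q/4$ and $\Theta=\log(1/q)$. The constants below are absolute. For a law $\nu$ on $\{0,1\}^2$, write $\nu_i(1)=q\phi_i$ and $\nu(1,1)=q\chi$.

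Relative entropy is a sum of nonnegative terms of the form $a\log(a/b)-a+b$. Keeping a single term gives

$$
H_i(\nu)\ge q(\phi_i\log\phi_i-\phi_i+1),\qquad H(\nu)\ge q\chi\{\log(\chi/q)-1\}.
$$

If $\nu$ is admissible, the first bound forces $c\le\phi_i\le C$. The second forces either $\chi\le\sqrt q$ or $\chi(\Theta/2-1)\le3/2$. Therefore, for small $q$,

$$
|\operatorname{corr}(\nu)|=\frac{|\chi-q\phi_1\phi_2|}{\{\phi_1\phi_2(1-q\phi_1)(1-q\phi_2)\}^{1/2}}\le\frac C\Theta,
$$

and so $R(\gamma)\le C/\Theta$.

On the other hand, take $\chi=1/(4\Theta)$ and

$$
\nu(1,1)=q\chi,\qquad\nu(0,1)=q(1-\chi),\qquad\nu(0,0)=1-q.
$$

For small $q$ we have $\chi\ge q$, and

$$
H(\nu)=q\chi\log\frac\chi q+q(1-\chi)\log\frac{1-\chi}{1-q}+(1-q)\log\frac1{1-q}\le\frac q4+0+q<2\gamma.
$$

This law has correlation $\{\chi(1-q)/(1-q\chi)\}^{1/2}\ge(8\Theta)^{-1/2}$. Hence $R_0(\gamma)>R(\gamma)$ for small $q$.

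Finally, fix such a $q$ and add to the Bernoulli variable an independent uniform variable on $[-\eta,\eta]$, with $\eta<1/2$. Rounding to the nearest integer does not increase $H$, $H_1$ or $H_2$. It therefore maps laws admissible for the smoothed distribution to laws admissible for the Bernoulli one. The latter have variances at least $cq$, so rounding changes the correlation by an amount that tends to zero uniformly as $\eta\to0$. Adding independent noise to both coordinates of the law $\nu$ above leaves $H(\nu)$ unchanged, and also changes its correlation by $o(1)$. Thus $R(\gamma)<R_0(\gamma)$ persists for small $\eta$. ∎
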